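\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hess}{\mathrm{Hess}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Compatible systems of Hirota type, genus 4 theta constants and genus 5 Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cl\'ery and Ferapontov proved that the generic integrable equation $F(u_{x_ix_j})=0$ in 3D is the vanishing of a genus 3 theta constant. We extend this theorem to systems of $k$ such equations in $n$ variables whose characteristic variety is a smooth complete intersection of positive dimension. For $k\ge2$ we assume only that the equations are compatible. We show that non-linearisable systems exist only for $(n,k)=(4,2)$ and $(5,3)$, and we classify them over $\CC$. In 4D there are exactly 27 classes, and the generic one is given by
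\[
\vartheta_m(\tau)=\vartheta_{m'}(\tau)=0,\qquad \tau=i\,\Hess(u),
\]
where $\vartheta_m,\vartheta_{m'}$ are two even theta constants of genus 4. In 5D there is exactly one class: $\tau$ is the period matrix of a curve of genus 5. The same argument recovers the 3D theorem and uses no computer algebra.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A system of dispersionless Hirota type consists of $k$ second-order PDEs
\begin{equation}\label{main}
F_1(u_{x_ix_j})=\dots=F_k(u_{x_ix_j})=0
\end{equation}
for one function $u$ of $n$ variables. For $(n,k)=(3,1)$ this class contains the dispersionless KP and Boyer--Finley equations. Systems with $k\geq2$ occur as finite parts of dispersionless hierarchies \cite{Kr,FKr,SZ}. Throughout, the functions $F_a$ are holomorphic and our considerations are local. The following facts are known.

\begin{itemize}
\item System (\ref{main}) defines a submanifold $M$ of the Lagrangian Grassmannian, in the affine chart of symmetric matrices $U=\Hess(u)$. The natural equivalence group is $\Sp(2n,\CC)$, acting by
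$U\mapsto(AU+B)(CU+D)^{-1}$.

\item Integrable equations with $(n,k)=(3,1)$ depend on 21 parameters \cite{FHK}. Smith \cite{Smith} classified the real hyperbolic ones by the root type of a binary octic. Using the construction of \cite{OS}, Cl\'ery and Ferapontov \cite{CF} identified the generic one, called the master-equation, with the genus 3 hyperelliptic divisor.

\item A single non-degenerate integrable equation in $n\ge4$ variables is of Monge--Amp\`ere type \cite{FKN}. For this reason the appearance of theta functions was regarded in \cite{CF} as special to three dimensions.
\end{itemize}

We show that the theorem of \cite{CF} does continue to higher dimensions when the number of equations grows with $n$, and that it has exactly two continuations.

For $\xi,\eta\in\CC^n$ write $\xi\eta=\frac12(\xi\eta^t+\eta\xi^t)$. The symbols of (\ref{main}) at a point $U\in M$ are the symmetric bilinear forms
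\[
Q_a(\xi,\eta)=dF_a(\xi\eta)=\sum_{i,j} F_a^{ij}\xi_i\eta_j .
\]
The system is \emph{non-degenerate} if $k\le n-2$ and, for each $U\in M$, the quadrics $Q_a(\xi,\xi)=0$ intersect transversally in $\PP^{n-1}$. Their intersection $X=X_U$ is the characteristic variety. The system is \emph{compatible} if its Mayer brackets vanish (section \ref{sec:M}). It is \emph{linearisable} if it is symplectically equivalent to a linear system.

As in \cite{Smith}, we do not distinguish between different points of one equation. Thus a \emph{class} is an equivalence class of germs, for the relation generated by symplectic transformations and by moving the base point inside a connected non-degenerate $M$.

We also need theta functions. For $\tau$ in the Siegel upper half space $\mathfrak H_g$ and a characteristic $m=[\mu;\nu]$ with $\mu,\nu\in\{0,1\}^g$, put
\[
\vartheta_m(z,\tau)=\sum_{r\in\ZZ^g+\mu/2}e^{\pi i\,(r\tau r^t+2r\cdot(z+\nu/2))},\qquad \vartheta_m(\tau)=\vartheta_m(0,\tau).
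\]
The characteristic is even if $\mu\cdot\nu$ is even. The group $\Sp(2g,\ZZ)$ acts doubly transitively on even characteristics \cite{Igusa}. We denote by $\mathcal J_5\subset\mathfrak H_5$ the set of period matrices of curves of genus 5.

Our main result is as follows.

\begin{theorem}\label{T1}
Let system (\ref{main}) be non-degenerate. Suppose either that $k\ge2$ and the system is compatible, or that $(n,k)=(3,1)$ and the equation is integrable. If the system is not linearisable, then $(n,k)$ is one of the three pairs below. The third column is the exact number of classes of non-linearisable systems.
\[
\begin{array}{c|c|c|c}
(n,k)&\text{characteristic curve}&\text{classes}&\text{master-system},\ \tau=i\,\Hess(u)\\ \hline
(3,1)&\text{conic}&22&\vartheta_m(\tau)=0\\
(4,2)&\text{elliptic quartic}&27&\vartheta_m(\tau)=\vartheta_{m'}(\tau)=0\\
(5,3)&\text{canonical, of genus }5&1&\tau\in\mathcal J_5
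\end{array}
\]
Here $m\neq m'$ are arbitrary even characteristics of genus $n$. In each row one class is open and dense, and every germ in this class is a symplectic transform of a germ of the master-system. All these systems are integrable by hydrodynamic reductions.
\end{theorem}

The topology is that of second-order jets, which turn out to determine the germs.

\begin{remark}
The first row is the theorem of \cite{CF}, together with the complex form of the classification in \cite{Smith}. The other two rows are new. The last row characterises $\mathcal J_5$ locally, modulo $\Sp(10,\CC)$, by second-order differential equations on the submanifold, namely (\ref{A}) below. No condition on tangent spaces alone could do this, since the conormal space of $\mathcal J_5$ is a general net of quadrics.
\end{remark}

The proof rests on two identities, (\ref{A}) and (\ref{B}), both familiar for period maps. The first has the shape of the formula for the second fundamental form of the Torelli and Prym maps \cite{CPT,CFG,CoFr}. The second is the Darboux--Egorov system, which is solved on Hurwitz spaces by Rauch's formulas \cite{Dub,KK}. In section \ref{sec:I} we derive both from compatibility and show that they determine the system from a curve with a divisor. Theorem \ref{T1} is proved in section \ref{sec:P}. Section \ref{sec:ex} contains an independent check that the genus 4 theta system is compatible, and an explicit non-generic example.

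\section{\textbf{Compatibility and integrability of Hirota type systems}}\label{sec:I}

Write $F=(F_1,\dots,F_k)$ and $Q=(Q_1,\dots,Q_k)$, and let $F''$, $F'''$ be the second and third differentials of $F$ with respect to $U$. The letters $\xi,\eta,\zeta$ will denote non-zero vectors in the cone over $X$, unless stated otherwise.

Let $L=\mathcal O_X(1)$. As a smooth complete intersection of positive dimension, $X$ is connected and projectively normal, its ideal is generated by the $Q_a$, and its canonical bundle is $K=L^{2k-n}$. Hence $T_UM$ is spanned by the matrices $\xi^2$ and is dual to $H^0(X,L^2)$.

\subsection{Compatibility via Mayer brackets}\label{sec:M}

Let $\mathcal D_i$ be the total derivative in $x_i$. The Mayer bracket of $F_a$ and $F_b$ is
\begin{align*}
[F_a,F_b]&=\sum_{i,j}\big(F_a^{ij}\mathcal D_i\mathcal D_jF_b-F_b^{ij}\mathcal D_i\mathcal D_jF_a\big)\\
&=\sum_{i,j}\big(F_a^{ij}F_b''(U_{x_i},U_{x_j})-F_b^{ij}F_a''(U_{x_i},U_{x_j})\big).
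\end{align*}
Compatibility means that all brackets vanish on the third-order jets satisfying $F=0$ and $\mathcal D_iF=0$. This is clearly necessary if every such jet is to extend to a solution. For complete intersections it is the criterion of formal integrability \cite{KL}.

\begin{lemma}\label{L1}
A non-degenerate system is compatible if and only if, for every $U\in M$, there is a scalar function $\beta$, defined where $Q(\xi,\eta)\neq0$, such that
\begin{equation}\label{A}
F''(\xi^2,\eta^2)+2\beta(\xi,\eta)\,Q(\xi,\eta)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The equations $\mathcal D_iF=0$ say that the tensor $(u_{x_ix_jx_l})$ annihilates the cubic part of the ideal of $X$. So this tensor is a finite sum $\sum_s\xi_s^3$, and every such sum occurs. On it the bracket equals
\[
\sum_{s,t}\big(Q_a(\xi_s,\xi_t)F_b''(\xi_s^2,\xi_t^2)-Q_b(\xi_s,\xi_t)F_a''(\xi_s^2,\xi_t^2)\big).
\]
The terms with $s=t$ are zero. Taking sums of two cubes, we see that compatibility is equivalent to
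\begin{equation}\label{minor}
Q_a(\xi,\eta)F_b''(\xi^2,\eta^2)=Q_b(\xi,\eta)F_a''(\xi^2,\eta^2)\quad\text{for all }a,b,\xi,\eta,
\end{equation}
which is (\ref{A}).
\end{proof}

For $k=1$, relation (\ref{A}) is just a definition of $\beta$. In all cases $\beta$ is symmetric, has degree one in each argument, and does not depend on the choice of equations for $M$.

\subsection{Integrability via hydrodynamic reductions}\label{sec:HR}

For Hirota type equations the method of \cite{FK} takes the following form, see \cite{FHK,Smith}.

\begin{definition}
An $N$-component \emph{hydrodynamic reduction} is a map $(R^1,\dots,R^N)\mapsto U\in M$ such that $\partial_iU=\xi_i^2$, where $\partial_i=\partial/\partial R^i$ and the $\xi_i$ are pairwise independent. The system is \emph{integrable} if, for every $N$, generic data $(U,\xi_1,\dots,\xi_N)$ are the initial data of a reduction.
\end{definition}

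This notion is symplectically invariant, because the group preserves tangent vectors of rank one.

Suppose that (\ref{A}) holds. Differentiating $Q(\xi,\xi)=0$ shows that the formulas
\[
\nabla_\zeta U=\zeta^2,\qquad \nabla_\zeta\xi=\beta(\xi,\zeta)\zeta,\qquad \nabla_\zeta\eta=\beta(\eta,\zeta)\zeta
\]
define a tangent vector to the manifold of triples $(U,\xi,\eta)$. We abbreviate $\beta_{\xi\eta}=\beta(\xi,\eta)$ and $Q_{\xi\eta}=Q(\xi,\eta)$.

\begin{proposition}\label{P1}
A non-degenerate system is integrable if and only if it satisfies (\ref{A}) and
\begin{equation}\label{B}
\nabla_\zeta\beta_{\xi\eta}=\beta_{\xi\zeta}\beta_{\eta\zeta}.
\end{equation}
Given (\ref{A}), relation (\ref{B}) is equivalent to $S=0$, where
\begin{equation}\label{S}
S=F'''(\xi^2,\eta^2,\zeta^2)+2\sum_{\rm cyclic}\big(\beta_{\xi\eta}F''(\xi\eta,\zeta^2)+\beta_{\xi\eta}\beta_{\xi\zeta}Q_{\eta\zeta}\big).
\end{equation}
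If $k\ge2$, then (\ref{A}) implies (\ref{B}).
\end{proposition}

\begin{proof}
On a reduction, $\partial_j\partial_iU=\partial_i\partial_jU$ reads $\xi_i\,\partial_j\xi_i=\xi_j\,\partial_i\xi_j$. By unique factorisation,
\begin{equation}\label{GT}
\partial_iU=\xi_i^2,\qquad \partial_j\xi_i=\beta_{ij}\xi_j\quad(i\ne j),
\end{equation}
with $\beta_{ij}=\beta_{ji}$. Applying $\partial_j$ to $Q(\xi_i,\xi_i)=0$ gives (\ref{A}), with $\beta_{ij}=\beta(\xi_i,\xi_j)$. For distinct $i,j,l$, the equality $\partial_l\partial_j\xi_i=\partial_j\partial_l\xi_i$ is equivalent to $\partial_l\beta_{ij}=\beta_{il}\beta_{jl}$ and the same relation with $j,l$ exchanged. This is (\ref{B}).

Conversely, (\ref{A}) makes (\ref{GT}) a well defined system on the manifold of tuples $(U,\xi_1,\dots,\xi_N)$, and (\ref{B}) is its consistency condition. By Darboux's theorem \cite{Dar} it has a solution with $\xi_i$ prescribed arbitrarily along the $R^i$-axis.

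Next apply $\nabla_\zeta$ to (\ref{A}), using
\[
\nabla_\zeta(\xi^2)=2\beta_{\xi\zeta}\,\xi\zeta,\qquad
\nabla_\zeta Q_{\xi\eta}=F''(\xi\eta,\zeta^2)+\beta_{\xi\zeta}Q_{\eta\zeta}+\beta_{\eta\zeta}Q_{\xi\zeta}.
\]
The result is
\[
S=-2\big(\nabla_\zeta\beta_{\xi\eta}-\beta_{\xi\zeta}\beta_{\eta\zeta}\big)Q_{\xi\eta},
\]
which proves the second statement.

Since $S$ is symmetric in $\xi,\eta,\zeta$, it is a multiple of $Q_{\xi\eta}$ and also of $Q_{\xi\zeta}$. The linear forms $Q_a(\xi,\cdot)$ are independent, and $X$ lies in no hyperplane. So for $k\geq2$ the vectors $Q_{\xi\eta}$ and $Q_{\xi\zeta}$ are generically independent, and $S=0$.
\end{proof}

Every system in theorem \ref{T1} is therefore integrable.

\subsection{The invariant $P$}\label{sec:inv}

We regard $\beta$ as a rational section of $L\boxtimes L$ on $X\times X$. Let $\Delta$ be the diagonal.

\begin{lemma}\label{L2}
Suppose that (\ref{A}) holds at $U$.
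\begin{enumerate}
\item If $\dim X\ge2$ and $k\ge2$, then $\beta$ is the restriction of a symmetric bilinear form on $\CC^n$.
\item If $\dim X=1$, then $\beta$ lies in the space $\mathcal B_X$ of symmetric holomorphic sections of $L\boxtimes L(2\Delta)$. Conversely, each element of $\mathcal B_X$ defines by (\ref{A}) a quadratic map $F''$ on $T_UM$. The coefficient of the double pole of $\beta$ is a section
\[
P\in H^0(X,L^2K^{-2})=H^0(X,L^{10-2n}),
\]
and $P=0$ if and only if $\beta$ is the restriction of a symmetric bilinear form.
\end{enumerate}
\end{lemma}

\begin{proof}
The section $\beta$ is regular outside the set $\Sigma=\{Q_{\xi\eta}=0\}$. This set consists of $\Delta$ and of the pairs spanning a line contained in $X$. By linear normality, holomorphic sections of $L\boxtimes L$ are bilinear forms on $\CC^n$.

(1) Let $d=n-1-k=\dim X$. Lines through a general point of $X$ are free \cite[II.3]{Kol}. If there are any, they form a family of dimension $-K\cdot\ell-2=n-2k-2$, so they sweep out a set of dimension $d-k\le d-2$. Thus the general fibre of $\Sigma\to X$ has dimension at most $d-2$. No fibre is the whole of $X$, since $X$ lies in no hyperplane. Hence $\Sigma$ contains no divisor, and $\beta$ is holomorphic.

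(2) The curve $X$ contains no line, so $\Sigma=\Delta$. For a local parametrisation $\xi(s)$ of $X$ we have
\[
Q(\xi(s),\xi(t))=-\tfrac12Q\big(\xi(s)-\xi(t),\xi(s)-\xi(t)\big)=-\tfrac12(s-t)^2\big(Q(\xi',\xi')+O(s-t)\big).
\]
Here $Q(\xi',\xi')\ne0$, because the tangent line does not lie in $X$. So the $Q_a$ generate the ideal of $2\Delta$. Consequently $\beta Q$ is holomorphic exactly when $\beta\in\mathcal B_X$. In that case its components are symmetric elements of $H^0(L^2)\otimes H^0(L^2)$, that is, quadratic forms on $T_UM$.

The section $P$ is defined by
\[
\beta(\xi(s),\xi(t))=\frac{P(s)}{(s-t)^2}+O\Big(\frac1{s-t}\Big).
\]
If $P=0$, symmetry excludes a simple pole. Finally, $K=L^{n-4}$ because $k=n-2$.
\end{proof}

For $n=3$ the section $P$ is a binary octic. For $n=4$ it is a section of degree 8 on an elliptic curve, and for $n=5$ it is a constant. For $n\ge6$ it is zero.

\subsection{Reconstruction from the second-order jet}\label{sec:rec}

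\begin{proposition}\label{P2}
Consider non-degenerate systems.
\begin{enumerate}
\item A germ of an integrable system is determined by the 2-jet of $M$.
\item A 2-jet satisfying (\ref{A}) with bilinear $\beta$ is symplectically equivalent to the 2-jet of a linear system.
\item Two 2-jets satisfying (\ref{A}), with $\dim X=1$, are symplectically equivalent if and only if their triples $(X,L,P)$ are isomorphic. Here $P$ is taken up to a non-zero constant factor.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Split the entries of $U$ as $(w,v)$ so that $M$ is a graph $v=f(w)$, and take $F=v-f(w)$. Choose three bases $\{\xi_i^2\}$, $\{\eta_j^2\}$, $\{\zeta_l^2\}$ of $T_UM$ such that $Q\neq0$ on each pair of vectors taken from different bases. Extend them holomorphically as functions of $f'$. On each such pair write $\beta=-F_a''/(2Q_a)$ for a suitable $a$. The equations $S=0$ for these bases then take the form
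\begin{equation}\label{Phi}
f'''=\Phi(f',f''),
\end{equation}
where $\Phi$ is holomorphic near the given jet. Every integrable system with a nearby 2-jet satisfies the same equation (\ref{Phi}), and (\ref{Phi}) determines the Taylor series of $f$.

(2), (3) Translate the base point to $U=0$. The 2-jet of $M$ is the same thing as the pair $(X\subset\PP^{n-1},\beta)$. The stabiliser of $0$ is generated by the maps $U\mapsto AUA^t$ and $U\mapsto U(1+CU)^{-1}$, with $C$ symmetric.

The former act by linear changes of $\xi$, and scalar matrices $A$ rescale $\beta$. The latter replace $F(U)$ by $F(U+UCU+\cdots)$. This fixes $Q$ and adds $2(\xi^tC\eta)Q_{\xi\eta}$ to $F''(\xi^2,\eta^2)$, so it subtracts $\xi^tC\eta$ from $\beta$. Both statements now follow from lemma \ref{L2} and linear normality.
\end{proof}

\section{\textbf{Master-systems via double coverings: proof of theorem \ref{T1}}}\label{sec:P}

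Linear systems are integrable, with $\beta=0$. By lemma \ref{L2} and proposition \ref{P2}, a system as in theorem \ref{T1} is therefore non-linearisable if and only if $\dim X=1$ and $P\neq0$. This forces $(n,k)=(3,1)$, $(4,2)$ or $(5,3)$. Moreover, its germ is determined by $(X,L,P)$.

We first realise all triples in which $P$ has only simple zeros, and identify the resulting systems. We then treat multiple zeros and count the classes.

\subsection{Period matrices}\label{sec:per}

Let $P\neq0$ have only simple zeros. For $n=3,4$, let $\pi:Y\to X$ be the double covering $y^2=P$, where $y$ takes values in $LK^{-1}$, and let $\sigma$ be its involution. The genus of $Y$ is 3 for $n=3$ and 5 for $n=4$. The map $s\mapsto s/y$ identifies $H^0(X,L)$ with the anti-invariant holomorphic differentials on $Y$. For $n=5$ we have $L=K$, and we put $Y=X$.

Fix a canonical homology basis of $Y$. Let $\varphi$ be the column of normalised holomorphic differentials, $T$ the period matrix, and $B(p,q)$ the normalised symmetric bidifferential with a double pole on the diagonal.

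For $n=4$ we choose the basis so that $\sigma$ exchanges $(a_1,b_1)$ with $(a_5,b_5)$ and reverses $a_j,b_j$ for $j=2,3,4$, see \cite[Ch.~V]{Fay}. In this case put
\[
J=\begin{pmatrix}1&0&0&0&-1\\0&1&0&0&0\\0&0&1&0&0\\0&0&0&1&0\end{pmatrix}.
\]
For $n=3,5$ let $J$ be the identity. Define
\[
\omega=J\varphi,\qquad \Omega=JTJ^t\in\mathfrak H_n .
\]
The entries of $\omega$ correspond to a basis of $H^0(X,L)$, so they give the embedding $X\subset\PP^{n-1}$. Finally, put $W(p,q)=B(p,q)-B(p,\sigma q)$ for $n=3,4$, and $W=B$ for $n=5$.

We recall Rauch's formulas \cite{KK}. Let $\lambda$ be a meromorphic function on $Y$ with a simple critical point $z$. Move the critical value $\lambda(z)$ with unit speed and keep the remaining ramification fixed. Then, at fixed $\lambda(p)$ and $\lambda(q)$,
\begin{equation}\label{Rauch}
\dot T=\pi i\,\varphi(z)\varphi(z)^t,\qquad \dot\varphi(p)=\tfrac12B(p,z)\varphi(z),\qquad \dot B(p,q)=\tfrac12B(p,z)B(q,z).
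\end{equation}
Values at $z$ refer to the local parameter $\sqrt{\lambda-\lambda(z)}$.

For $n=3,4$ we take $\lambda$ pulled back from $X$, and move the critical values at $z$ and $\sigma z$ together. A general point of $X$ can be used in this way. The two contributions (\ref{Rauch}) add up. Since $\sigma^*\omega=-\omega$ and $B(\sigma p,\sigma q)=B(p,q)$, we obtain in all three cases
\begin{equation}\label{Rauch2}
\dot\Omega=c^2\omega(z)\omega(z)^t,\qquad \dot\omega(p)=\tfrac12W(p,z)\omega(z),\qquad \dot W(p,q)=\tfrac12W(p,z)W(q,z),
\end{equation}
where $c^2=2\pi i$ for $n=3,4$ and $c^2=\pi i$ for $n=5$.

For $n=3,4,5$ the triples $(X,L,P)$ depend on $5$, $8$, $12$ moduli respectively. These numbers are also the dimensions of the span of the matrices $\omega(z)\omega(z)^t$. By the first formula in (\ref{Rauch2}), the map $(X,L,P)\mapsto\Omega$ is an immersion, and this span is the tangent space of its image $M$. Hence $M$ is a non-degenerate system with characteristic curve $X$.

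Put $U=\Omega$, $\xi=c\,\omega(p)$, $\eta=c\,\omega(q)$ and $\zeta=c\,\omega(z)$. The first two formulas in (\ref{Rauch2}) become $\dot U=\zeta^2$ and $\dot\xi=\frac12W(p,z)\zeta$. Differentiating $Q(\xi,\xi)=0$ gives (\ref{A}) with $\beta=\frac12W$. The third formula is then (\ref{B}). So $M$ is integrable.

Near the diagonal, $W\sim ds\,dt/(s-t)^2$ and $\omega=\xi(s)\,ds/y(s)$, where $\xi(s)$ is a local parametrisation of $X$. The double pole of $\beta(\xi(s),\xi(t))$ thus has coefficient proportional to $y^2=P$. By proposition \ref{P2}, \emph{every integrable germ whose invariant $P\neq0$ has only simple zeros is equivalent to one of these period loci}. Replacing $U=\Omega$ by $iU=\Omega$ is a complex symplectic transformation.

For $n=5$ the locus is an open piece of $\mathcal J_5$. For $n=3$ it is an open piece of the hyperelliptic divisor $\vartheta_m=0$, see \cite{CF}.

\subsection{The theta constants for $n=4$}\label{sec:theta}

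We use the classical splitting of the theta function of a double covering \cite[Ch.~V]{Fay}. Abelian fourfolds with several vanishing theta constants were studied in \cite{Deb}.

Here $K$ is trivial, $K_Y=\pi^*L$ and $\pi_*\mathcal O_Y=\mathcal O\oplus L^{-1}$. Therefore
\begin{equation}\label{h0}
h^0(\pi^*N)=h^0(N)+h^0(NL^{-1})=2\qquad\text{for all }N\in\mathrm{Pic}^2(X).
\end{equation}
Choose $N_0$ with $N_0^2=L$. Then $\pi^*N_0$ is an even theta characteristic of $Y$, and it is $\sigma$-invariant. Let $[\mu;\nu]$ be the corresponding characteristic. The involution acts on $\CC^5$ by
\[
(z_1,\dots,z_5)\mapsto(z_5,-z_2,-z_3,-z_4,z_1)
\]
and preserves $T$. Invariance of the characteristic thus means $\mu_1=\mu_5$ and $\nu_1=\nu_5$.

Write the summation vector of $\vartheta_{[\mu;\nu]}(z,T)$ as $r=t(1,0,0,0,1)+\rho J$. The two summands are orthogonal for $T$, so
\[
rTr^t=\tau_+t^2+\rho\,\Omega\rho^t
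\]
for some $\tau_+\in\mathfrak H_1$. The conditions on $r_1$ and $r_5$ say that $\rho_1\in\ZZ+\epsilon/2$ and $t\in\ZZ+(\mu_1+\epsilon)/2$ for some $\epsilon\in\{0,1\}$. Hence
\begin{equation}\label{split}
\vartheta_{[\mu;\nu]}(z,T)=\sum_{\epsilon=0,1}\chi_\epsilon(z_1+z_5)\,\vartheta_{m_\epsilon}(Jz,\Omega),
\end{equation}
where
\[
m_\epsilon=[(\epsilon,\mu_2,\mu_3,\mu_4);(0,\nu_2,\nu_3,\nu_4)],\qquad
\chi_\epsilon(x)=\sum_{t\in\ZZ+(\mu_1+\epsilon)/2}e^{\pi i(\tau_+t^2+2t(x+\nu_1))}.
\]
The characteristics $m_0,m_1$ are distinct. They are even, because $\mu_1\nu_1+\mu_5\nu_5$ is even. The functions $\chi_0,\chi_1$ are linearly independent.

The line $Jz=0$ covers $\pi^*\mathrm{Pic}^0(X)$. By (\ref{h0}) and Riemann's theorem, (\ref{split}) vanishes on this line. Therefore
\begin{equation}\label{pair}
\vartheta_{m_0}(\Omega)=\vartheta_{m_1}(\Omega)=0 .
\end{equation}

It remains to see that these two equations are independent. Let $H_\epsilon$ be the quadratic term of $\vartheta_{m_\epsilon}(\cdot,\Omega)$ at the origin. By (\ref{split}), the tangent cone to the theta divisor of $Y$ at $\pi^*N$ is $\chi_0H_0+\chi_1H_1=0$.

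By the Riemann--Kempf theorem \cite[Ch.~VI]{ACGH}, this cone is also given by $\det(s_it_j)=0$, where $s_1,s_2$ and $t_1,t_2$ are bases of $H^0(N)$ and $H^0(LN^{-1})$. This quadric in $\PP^3$ contains the secant lines of $X$ spanned by the divisors of $|N|$. As $N$ varies, these secants fill $\PP^3$, so the quadrics cannot all coincide. Thus $H_0$ and $H_1$ are independent.

By the heat equation, the differentials of the two theta constants at $\Omega$ are independent. So (\ref{pair}) defines a smooth 8-dimensional manifold near $\Omega$. It contains the 8-dimensional period locus, and the two therefore agree locally. By double transitivity, $(m_0,m_1)$ may be replaced by any pair of distinct even characteristics.

\subsection{Multiple zeros}\label{sec:mult}

Let $n=3$ or $4$. We show that every triple $(X,L,P)$ comes from an integrable system.

By section \ref{sec:per}, the image of the linear map $\mathcal B_X\to H^0(L^2K^{-2})$ contains all sections with simple zeros. The map is therefore onto, and $\dim\mathcal B_X$ does not depend on $X$. Since (\ref{A}) is linear in $f''$, the non-degenerate jets $(w,f,f',f'')$ satisfying (\ref{A}) form a manifold $\mathcal E$, which is a vector bundle over an open set of 1-jets. Every triple occurs on $\mathcal E$. The jets for which $P\ne0$ has only simple zeros form a dense open subset $\mathcal E^\circ$.

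Near any point of $\mathcal E$, use (\ref{Phi}) to define along $\mathcal E$ the vector fields
\[
\partial_{w_i}+f_i\,\partial_f+\sum_jf_{ij}\,\partial_{f_j}+\sum_{j\le l}\Phi_{ijl}\,\partial_{f_{jl}} .
\]
By section \ref{sec:per} and proposition \ref{P2}, each point of $\mathcal E^\circ$ is the 2-jet of an integrable system. It follows that the following statements hold on $\mathcal E^\circ$:
\begin{itemize}
\item $\Phi$ is totally symmetric, and $f'''=\Phi$ solves $S=0$ for all $\xi,\eta,\zeta$;
\item the vector fields are tangent to $\mathcal E$;
\item the vector fields commute.
\end{itemize}
By continuity they hold, in this order, on $\mathcal E$. The Frobenius theorem gives an integral manifold through every point of $\mathcal E$. It is the 2-jet lift of a system satisfying (\ref{A}) and $S=0$, which is integrable by proposition \ref{P1}.

\subsection{Counting the classes}\label{sec:count}

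For $n=5$ a non-linearisable germ is determined by $X$. The smooth complete intersections of three quadrics in $\PP^4$ form a connected family, so there is one class.

Let $n=3$ or $4$, and let $\sum_{i=1}^lm_ip_i$ be the divisor of $P\neq0$. By the \emph{type} of $(X,L,P)$ we mean the partition $8=m_1+\dots+m_l$. If $n=4$ and all $m_i$ are even, the type also records whether $P$ is the square of a section of $L$.

\begin{lemma}\label{L3}
The type is locally constant on an integrable $M$. Every triple of the same type which is sufficiently close to the triple at $U\in M$ is isomorphic to the triple at some point of $M$ near $U$.
\end{lemma}

\begin{proof}
Choose a local holomorphic family of characteristic vectors $\zeta(U)$ with $P(\zeta)\ne0$, and consider a trajectory of $\dot U=\zeta^2$. The flow $\dot\xi=\beta(\xi,\zeta)\zeta$ identifies the complement of a small disc around $\zeta$ with an open subset of each nearby curve, together with the bundle $L$. By (\ref{B}), the derivative of $\beta$ along this flow is regular on the diagonal. So the flow preserves $P$, and in particular the multiplicities of its zeros.

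The vectors $\zeta^2$ with $P(\zeta)\neq0$ span $TM$, so the partition is locally constant. When all $m_i$ are even, $P$ is a square exactly when the 2-torsion bundle $L(-\frac12\sum m_ip_i)$ is trivial. This condition is locally constant too.

Put $Z=p_1+\dots+p_l$. The flow above is holomorphic away from $\zeta$ and preserves $Z$. Near $\zeta=\xi(0)$ we have $\zeta=\xi(s)-s\xi'(s)+O(s^2)$, and hence
\[
\beta(\xi(s),\zeta)\,\zeta\equiv-P(0)\,\frac{\xi'(s)}{s}+O(1)\pmod{\xi(s)} .
\]
The Kodaira--Spencer class of the pointed curve $(X,Z)$ in the direction $\zeta^2$ is thus a non-zero multiple of $[s^{-1}\partial_s]\in H^1(X,K^{-1}(-Z))$. Under Serre duality it is evaluation at $\zeta$ on $H^0(X,K^2(Z))$. As $\zeta$ varies, these classes span $H^1$. So the family of pointed curves over $M$ contains all small deformations of $(X,Z)$.

Finally, $L^2=K^2(\sum m_ip_i)$ determines $L$ up to a finite choice, which is fixed by continuity. The divisor determines $P$ up to a factor.
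\end{proof}

By lemma \ref{L3} and proposition \ref{P2}, the type is an invariant of a class, and each class is open among the triples of its type. By section \ref{sec:mult}, all types occur. It is now enough to check that the triples of a given type form a connected set of isomorphism classes. For $n=3$ this is clear, and we get one class for each of the 22 partitions of 8.

For $n=4$ write $X=\CC/(\ZZ+\tau\ZZ)$ and $L=\mathcal O(3[0]+[e])$. Every such $L$ embeds $X$ as a transversal intersection of two quadrics. The triples with a given partition are described by $\tau$ and by the solutions of
\[
m_1p_1+\dots+m_lp_l-2e=0
\]
in $X^{l+1}$ with distinct $p_i$. Removing the loci $p_i=p_j$ does not affect connectedness.

If some $m_i$ is odd, the vector $(m_1,\dots,m_l,-2)$ is primitive and the solution set is connected. If all $m_i$ are even, the solution set has four components, labelled by the 2-torsion point $e-\sum(m_i/2)p_i$. This point is zero exactly when $P$ is a square. The three non-zero values are permuted transitively by $\mathrm{SL}(2,\ZZ)$.

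Five of the 22 partitions of 8 have only even parts. The number of classes is therefore $17+2\cdot5=27$.

For $n=3,4$ the class with $l=8$ is open and dense, and for $n=5$ so is the class with $P\neq0$. These classes were identified in sections \ref{sec:per} and \ref{sec:theta}. This completes the proof of theorem \ref{T1}. \qed

\section{\textbf{Examples}}\label{sec:ex}

\subsection{A direct verification for $\vartheta_m=\vartheta_{m'}=0$}

The proof above shows that this system is compatible near the period matrices of double coverings. We now prove, without using coverings, that \emph{it is compatible wherever it is non-degenerate}. Cl\'ery and Ferapontov asked for a computational proof of this kind in genus 3.

By double transitivity we may take $\theta_1(z)=\vartheta_{[0;0]}(z,\tau)$ and $\theta_2(z)=\theta_1(z+e_1/2)$, where $e_1=(1,0,0,0)$. For $\delta\in\{0,1\}^4$ put
\[
\Theta_\delta(z)=\vartheta_{[\delta;0]}(2z,2\tau),\qquad \psi_\delta(z)=\Theta_\delta(z+e_1/4).
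\]
Then $\psi_\delta(-z)=(-1)^{\delta_1}\psi_\delta(z)$. Riemann's addition formula
\[
\theta_1(a+b)\theta_1(a-b)=\sum_\delta\Theta_\delta(a)\Theta_\delta(b)
\]
gives, for arbitrary $\xi,\eta\in\CC^4$,
\begin{equation}\label{add}
\theta_1(\xi+\eta)\theta_2(\xi-\eta)-\theta_2(\xi+\eta)\theta_1(\xi-\eta)=-2\sum_{\delta_1=1}\psi_\delta(\xi)\psi_\delta(\eta).
\end{equation}
Write the right-hand side as $\langle\Psi(\xi),\Psi(\eta)\rangle$. Here $\langle\ ,\ \rangle$ is a non-degenerate symmetric form on $\CC^8$, and $\Psi=\Psi_1+\Psi_3+\cdots$ is an odd map, expanded in homogeneous terms.

Suppose that both theta constants vanish, and expand
\[
\theta_a(z)=\tfrac12q_a(z,z)+\tfrac1{24}h_a(z,z,z,z)+\cdots .
\]
With $F_a(\tau)=\theta_a(0)$, the heat equation gives
\[
q_a=4\pi i\,Q_a,\qquad h_a(\xi,\xi,\eta,\eta)=(4\pi i)^2F_a''(\xi^2,\eta^2).
\]
The terms of bidegree $(1,1)$ and $(1,3)$ in (\ref{add}) are
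\[
\langle\Psi_1(\xi),\Psi_1(\eta)\rangle=0,\qquad
\langle\Psi_1(\xi),\Psi_3(\eta)\rangle=q_1(\xi,\eta)q_2(\eta,\eta)-q_2(\xi,\eta)q_1(\eta,\eta).
\]

The quadrics $q_1,q_2$ are coprime. So if $\Psi_1(\xi)=0$, the second relation forces $q_1(\xi,\cdot)=q_2(\xi,\cdot)=0$, and transversality gives $\xi=0$. The image $I$ of $\Psi_1$ is therefore a 4-dimensional isotropic subspace of $\CC^8$, that is, $I=I^\perp$.

For characteristic $\eta$, the second relation now says that $\Psi_3(\eta)\in I$. For characteristic $\xi$ and $\eta$, the term of bidegree $(3,3)$ becomes
\[
\tfrac12\big(q_1(\xi,\eta)h_2(\xi,\xi,\eta,\eta)-q_2(\xi,\eta)h_1(\xi,\xi,\eta,\eta)\big)=\langle\Psi_3(\xi),\Psi_3(\eta)\rangle=0 .
\]
This is the compatibility condition (\ref{minor}). The genus enters through the equality $2^{g-1}=2g$, which holds for $g=4$.

\subsection{A non-generic pair in 4D}

Let the independent variables be $x_0,\dots,x_3$. Put $z_j=u_{x_0x_j}$ and $\theta(z)=\vartheta_{[1;1]}(z,\tau)$ with $\tau=2\pi i\,u_{x_0x_0}$. Consider the pair
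\begin{equation}\label{ex}
e^{u_{x_1x_2}}\frac{\theta(z_1)\theta(z_2)}{\theta(z_1-z_2)}
=e^{u_{x_1x_3}}\frac{\theta(z_1)\theta(z_3)}{\theta(z_1-z_3)}
=e^{u_{x_2x_3}}\frac{\theta(z_2)\theta(z_3)}{\theta(z_2-z_3)} .
\end{equation}
It comes from the genus one Whitham hierarchy \cite{Kr}; related elliptic equations appear in \cite{SZ}. We locate it in our classification.

On $X=\CC/(\ZZ+\tau\ZZ)$ fix local parameters at the four distinct points $0,z_1,z_2,z_3$, and take
\[
\omega_0=dz,\qquad \omega_j=d\log\frac{\theta(z-z_j)}{\theta(z)}=\int_0^{z_j}B(\cdot,z).
\]
Set $U_{00}=\tau/2\pi i$ and $U_{0j}=z_j$. For $1\le i\le j$ set $U_{ij}=\int_0^{z_j}\omega_i$, regularised using the local parameters. For $i<j$ this gives
\[
e^{U_{ij}}=\gamma\,\frac{\theta(z_i-z_j)}{\theta(z_i)\theta(z_j)},
\]
where $\gamma$ is $\theta'(0)$ times the scale of the local parameter at $0$. The scales at the other three points make the entries $U_{jj}$ arbitrary. Eliminating $\gamma$ gives (\ref{ex}).

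Integrating (\ref{Rauch}) between the marked points yields $\dot U=\frac12\omega(z)\omega(z)^t$ and $\dot\omega(p)=\frac12B(p,z)\omega(z)$. As in section \ref{sec:per}, the system is non-degenerate and integrable, with $\beta=\frac12B$. Here $L=K([0]+[z_1]+[z_2]+[z_3])$, and $P$ is the square of the section vanishing at the four points. So (\ref{ex}) represents the class of type $(2,2,2,2)$ in which $P$ is a square.

\section{\textbf{Concluding remarks}}

\begin{itemize}
\item The integrable germs over a fixed value of $w$ depend on $k+k\dim M+\dim\mathcal B_X$ parameters. For the three rows of theorem \ref{T1} this number is $21$, $36$ and $55$, which in each case is $\dim\Sp(2n,\CC)$. The coincidence found in \cite{FHK} for $n=3$ thus holds in all three cases.

\item Theorem \ref{T1} concerns transversal symbols. It does not cover singular characteristic varieties, or those which are not complete intersections, such as the rational normal curves of degree at least 3 in \cite{FKr}.

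\item Our classification is over $\CC$. Each class may have several real forms, as is already the case in 3D \cite{Smith}.

\item It would be interesting to derive (\ref{minor}) for $\mathcal J_5$ from the Schottky--Jung relations, in the manner of section \ref{sec:ex}.
\end{itemize}

\end{document}
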